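\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\setlist{font=\normalfont\upshape}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\fp}{fp}
\newcommand{\RGamma}{\mathbf{R}\varGamma}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
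\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathcal{D}^{\mathrm{b}}}
\newcommand{\Dfg}{\mathcal{D}^{\mathrm{b}}_{\mathrm{fg}}}
\newcommand{\Dcoh}{\mathcal{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\HCM}{\mathcal{H}_{\mathrm{CM}}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\ef}{\mathsf{f}}
\newcommand{\ed}{\mathsf{d}}
\newcommand{\op}{\mathrm{op}}

\title[Derived dualities in arbitrary Krull dimension]{Derived dualities and Cohen--Macaulay hearts in arbitrary Krull dimension}
\author{Claude}
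\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a commutative noetherian ring $R$ of any Krull dimension is a homomorphic image of a Cohen--Macaulay ring exactly when $\Dfg(R)$ is dual to the bounded derived category of a noetherian abelian category, and exactly when $\Dfg(R)$ merely carries a bounded t-structure with artinian heart. This strengthens a theorem of Hrbek and Martini. For local t-structures, the result extends to all noetherian schemes. The proof rests on a classification of the t-structures in $\Dfg(R)$ which holds for every $R$. We also settle a question of Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek: the silting object of a codimension function is tilting over every homomorphic image of a Cohen--Macaulay ring, but the converse fails in dimension three.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Two theorems of Kawasaki describe the quotients of Gorenstein and of Cohen--Macaulay rings intrinsically. The quotients of finite-dimensional Gorenstein rings are the rings with a classical dualizing complex \cite{Kaw02}. The quotients of Cohen--Macaulay rings, of any dimension, are the CM-excellent rings with a codimension function \cite{Kaw08}. Hrbek and Martini \cite[Theorem~6.2]{HM} found that the second class is also governed by a duality: provided that $\dim(R)<\infty$, a commutative noetherian ring $R$ belongs to it precisely when $\Dfg(R)\cong\Db(\Bcal)^\op$ for a noetherian abelian category $\Bcal$. Their proof goes through bounded tilting complexes and needs the finiteness of $\dim(R)$ in both directions, cf.\ \cite[Remark~6.3]{HM}.

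In Theorem~\ref{main} we prove this characterization for all commutative noetherian rings. We also show that much less than a duality is needed: any bounded t-structure in $\Dfg(R)$ with artinian heart forces $R$ to be a quotient of a Cohen--Macaulay ring. A further equivalent condition is that $\D(R)\cong\D(\Ccal)$ for a locally coherent and locally coperfect Grothendieck category $\Ccal$. Theorem~\ref{main-schemes} extends the statements about $\Dfg(R)$ to an arbitrary noetherian scheme. There we require the t-structures to be local. This is automatic for quasi-affine schemes, and we do not know whether it can be omitted in general.

Our main tool is a description of all t-structures in $\Dfg(R)$. Alonso, Jerem\'{\i}as and Saor\'{\i}n \cite{AJS} showed that each of them comes from an order-preserving function on $\Spec R$ satisfying the weak Cousin condition, and that all such functions occur if $R$ has a dualizing complex; see also the perverse coherent sheaves of \cite{AB}. Takahashi \cite{Tak} weakened the hypothesis to $R$ being CM-excellent of finite Krull dimension, and his result was globalized to schemes in \cite{CLMP}. For general rings the weak Cousin condition is not sufficient \cite[Corollary~5.6]{HM}. Theorem~\ref{classification} determines which functions occur, with no assumption on the noetherian ring or scheme. The answer consists of two inequalities, one involving formal fibres and one involving generic depth. In particular, Takahashi's classification holds in infinite dimension.

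The same methods apply to the silting object $T$ and the cosilting object $C$ which Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek attach to a codimension function. They asked whether $T$ is tilting, or $C$ is cotilting, if and only if $R$ is a homomorphic image of a Cohen--Macaulay ring \cite[Question~7.8]{HNS}. They proved the ``if'' part in finite dimension and in the presence of a dualizing complex, and the ``only if'' part for local rings of dimension at most two. Under an additional flatness condition, the ``only if'' part was obtained for local rings in \cite{HNS} and for finite-dimensional rings in \cite[Theorem~5.4]{HM}. We show that the ``if'' part always holds (Corollary~\ref{cm-tilting}) and that the ``only if'' part fails for a three-dimensional local domain (Theorem~\ref{counterexample}).

Section~\ref{s:perverse} collects the facts about perverse t-structures that we need, and Section~\ref{s:admissible} contains the classification. In Section~\ref{s:artinian} we single out the t-structures with artinian heart and relate them to CM-excellence. Section~\ref{s:tilting} gives an exact criterion for $C$ to be cotilting. We use it in Section~\ref{s:equiv} to construct the derived equivalences and prove the main theorems. The counterexample is in Section~\ref{s:example}.

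\section{Perversities and local t-structures}\label{s:perverse}

Throughout, $R$ is a commutative noetherian ring and $X$ is a noetherian scheme. Neither is assumed to be finite-dimensional, and $X$ need not be separated. We write $\D(R)$ for the unbounded derived category of $R$-modules and $\D(X)$ for that of $\Ocal_X$-complexes with quasi-coherent cohomology. Objects of the subcategories $\Dfg(R)$ and $\Dcoh(X)$ are called \emph{coherent}. We index t-structures as in \cite{BBD} and denote the standard one by $(\D^{\leq0},\D^{\geq0})$.

For $F\in\D(R)$ we put $\Supp F=\{\qq\mid F_\qq\neq0\}$. By $H^i_\qq(F)$ we always mean the local cohomology of the \emph{localization} $F_\qq$ at $\qq R_\qq$. An element $s\in R$ \emph{kills} $F$ if $s\cdot\mathrm{id}_F=0$. If $s$ and $t$ kill two terms of a triangle, then $st$ kills the third.

\subsection{Perverse t-structures in $\D(R)$}\label{ss:affine}
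A \emph{perversity} is an order-preserving function $\ef\colon\Spec R\to\Zbb$. It is bounded below, since $R$ has finitely many minimal primes. Put
\begin{align*}
\D_\ef^{\leq n}&=\{F\in\D(R)\mid H^i(F)_\qq=0\text{ for all $\qq$ and all }i>\ef(\qq)+n\},\\
\D_\ef^{\geq n}&=\{F\in\D(R)\mid H^i_\qq(F)=0\text{ for all $\qq$ and all }i<\ef(\qq)+n\}.
\end{align*}
The pairs $(\D_\ef^{\leq0},\D_\ef^{\geq0})$ are exactly the non-degenerate compactly generated t-structures in $\D(R)$. Allowing the values $\pm\infty$ gives all compactly generated t-structures, and every t-structure in $\Dfg(R)$ is the restriction of one of those. These results are in \cite[\S3]{AJS}; for the present formulation see \cite[\S2]{HNS} and \cite[\S4]{HM}.

We write $\Hcal_\ef$ for the heart and $H^n_\ef$ for the cohomology functors. The symbols $\tau^{<n}$ and $\tau^{\geq n}$ always denote the truncations of this t-structure. We call $\ef$ \emph{restrictable} if they preserve coherent objects. In that case $\Hcal_\ef$ is locally coherent, and its category $\fp(\Hcal_\ef)$ of finitely presentable objects is $\Acal_\ef=\Hcal_\ef\cap\Dfg(R)$ \cite[Theorem~6.3]{Sao}.

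Both $\D_\ef^{\leq0}$ and $\D_\ef^{\geq0}$ are closed under directed homotopy colimits. The heart is a Grothendieck category whose direct limits are these homotopy colimits \cite{SSV}. In particular, the localization functors $F\mapsto F_\pp$ and $F\mapsto F[1/t]$ are t-exact, so truncations do not enlarge supports. The following properties are immediate from the definitions and from non-degeneracy.
\begin{enumerate}[label=(P\arabic*)]
\item The functors $h_\qq=H^{\ef(\qq)}_\qq$ are left exact on $\Hcal_\ef$. An object of $\Hcal_\ef$ on which they all vanish is zero.
\item If $N\in\Hcal_\ef$ and $N_\rr=0$ for all $\rr\subsetneq\qq$, then $N_\qq\cong h_\qq(N)[-\ef(\qq)]$.
\item If $F_\pp\in\D^{\geq\ef(\pp)}$, then $F_\pp\in\D_\ef^{\geq0}$, and so $(\tau^{<0}F)_\pp=0$.
\item We have $\D^{\leq\min\ef}\subseteq\D_\ef^{\leq0}$, and hence $\D_\ef^{\geq0}\subseteq\D^{\geq\min\ef}$.
\end{enumerate}

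\begin{lemma}\label{spread}
Let $\pp\in\Spec R$.
\begin{enumerate}[(i)]
\item If $F,G$ are coherent and $F_\pp\cong G_\pp$, then $s\cdot\mathrm{id}_F$ factors through $G$ for some $s\notin\pp$. In particular, if $F_\pp=0$, then an element outside $\pp$ kills $F$.
\item Let $N\in\D(R_\pp)$ have cohomology of finite length, concentrated in degrees $a,\dots,b$. Then $N\cong G_\pp$ for a finite iterated extension $G$ of the objects $(R/\pp)[-j]$ with $a\leq j\leq b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For coherent objects we have $\Hom_{\D(R)}(F,G)_\pp\cong\Hom_{\D(R_\pp)}(F_\pp,G_\pp)$. This gives (i) by clearing denominators. For (ii), we use induction on the total length of the cohomology. Choose a map $\kappa(\pp)[-j]\to N$ which is injective into the lowest non-zero cohomology. By induction its cone is $G'_\pp$ for an object $G'$ of the required form. Up to a unit, the connecting map lifts to $G'\to(R/\pp)[1-j]$, and we let $G$ be the fibre of this lift.
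\end{proof}

\subsection{Schemes}
We order the points of $X$ by specialization and define perversities, $\D_\ef^{\leq n}$ and $\D_\ef^{\geq n}$ by the same formulas. As a stable $\infty$-category, $\D(X)$ is the limit of the categories $\D(U)$ over the affine open subsets $U$, and the transition functors are t-exact. Hence we obtain a t-structure in $\D(X)$ whose truncations are computed locally. We keep the notation $\Hcal_\ef$, $\Acal_\ef$ and $h_x$. Every coherent object on an open subset extends to a coherent object on $X$, so restrictability can be checked on any affine open cover.

We call a t-structure in $\Dcoh(X)$ \emph{local} if $X$ is covered by affine open subsets $U$ such that the restriction $\Dcoh(X)\to\Dcoh(U)$ is t-exact for some t-structure in $\Dcoh(U)$. The t-structure of a restrictable perversity is local.

\begin{lemma}\label{local}
Every bounded local t-structure in $\Dcoh(X)$ is induced by a unique restrictable perversity. If $X$ is quasi-affine, then every t-structure in $\Dcoh(X)$ is local.
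\end{lemma}
\begin{proof}
Let $(\Tcal^{\leq0},\Tcal^{\geq0})$ be bounded and local, and put
\[
\ef(x)=\sup\{i\mid H^i(F)_x\neq0\text{ for some }F\in\Tcal^{\leq0}\}.
\]
On a member $U$ of the cover, the t-structure is given by an order-preserving function $U\to\Zbb\cup\{\pm\infty\}$. Each object of its aisle extends to $X$ and, after truncation, to an object of $\Tcal^{\leq0}$. So this function is $\ef|_U$. Therefore $\Tcal^{\leq0}\subseteq\D_\ef^{\leq0}$ and $\Tcal^{\geq0}\subseteq\D_\ef^{\geq0}$, and by orthogonality these are equalities on coherent objects. Let $Z$ be the reduced closure of a point $x$. If $\Ocal_Z\in\Tcal^{\leq n}\cap\Tcal^{\geq-n}$, then $|\ef(x)|\leq n$, so $\ef$ has finite values. The displayed formula also gives uniqueness.

A quasi-affine $X$ is covered by affine open sets $X_s$ with $s\in\varGamma(X,\Ocal_X)$. Restriction to $X_s$ is essentially surjective on coherent objects and acts on $\Hom$-groups by inverting $s$. Hence it carries any t-structure to a t-structure.
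\end{proof}

\section{Admissible perversities and restrictable t-structures}\label{s:admissible}

For a noetherian local domain $(A,\mm)$ we put
\[
\delta(A)=\min\{\depth\widehat A_P+\dim\widehat A/P\mid P\in\Spec\widehat A,\ P\cap A=0\}.
\]
The next lemma is a standard use of local duality; see \cite{CC} for related results on annihilators of local cohomology.

\begin{lemma}\label{delta}
The number $\delta(A)$ is the least $i$ such that $H^i_\mm(A)$ is a faithful $A$-module. We have $\delta(A)\leq\dim A$, with equality if and only if $\widehat A$ is equidimensional and the generic formal fibre of $A$ is Cohen--Macaulay.
\end{lemma}
\begin{proof}
Let $D$ be the dualizing complex of $\widehat A$ such that $H^{-i}(D)$ is the Matlis dual of $H^i_\mm(A)$. The $\widehat A$-module $H^{-i}(D)$ is finitely generated. So it is faithful over $A$ if and only if $H^{-i}(D)_P\neq0$ for some $P$ with $P\cap A=0$. By local duality over $\widehat A_P$, the least $i$ with $H^{-i}(D)_P\neq0$ is $\depth\widehat A_P+\dim\widehat A/P$. This proves the first claim. The second follows from
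\[
\depth\widehat A_P+\dim\widehat A/P\leq\height P+\dim\widehat A/P\leq\dim A,
\]
because $\widehat A$ is catenary and its minimal primes lie over $0$.
\end{proof}

We call a perversity $\ef$ on $\Spec R$ \emph{admissible} if the following hold for every prime~$\pp$:
\begin{enumerate}[label=(A\arabic*)]
\item $\ef(\qq)-\ef(\pp)\leq\delta((R/\pp)_\qq)$ for all $\qq\in V(\pp)$;
\item $\ef(\qq)-\ef(\pp)\leq\depth(R/\pp)_\qq$ for all $\qq$ in some non-empty open subset of $V(\pp)$.
\end{enumerate}
Both conditions are Zariski local, so they also define admissible perversities on $X$. We abbreviate $M(\pp)=(R/\pp)[-\ef(\pp)]$, an object of $\D_\ef^{\leq0}$. Condition (A2) says that $M(\pp)[1/t]\in\D_\ef^{\geq0}$ for some $t\notin\pp$.

\begin{lemma}\label{kill}
If $s\in R$ kills $\tau^{<0}F$, then $sH^i_\qq(F)=0$ for all $\qq$ and all $i<\ef(\qq)$. Consequently, $\ef$ is admissible provided that for each $\pp$ some element outside $\pp$ kills $\tau^{<0}M(\pp)$.
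\end{lemma}
\begin{proof}
For $i<\ef(\qq)$ we have $H^i_\qq(\tau^{\geq0}F)=0$, so $H^i_\qq(F)$ is a quotient of $H^i_\qq(\tau^{<0}F)$. For $F=M(\pp)$ we get an element $s\notin\pp$ which kills $H^i_\qq(R/\pp)$ whenever $i<\ef(\qq)-\ef(\pp)$. This gives (A1) by Lemma~\ref{delta}, and it gives (A2) on the open set $V(\pp)\setminus V(s)$.
\end{proof}

\begin{lemma}\label{bounded}
If $\ef$ is admissible, then every coherent object lies in $\D_\ef^{\leq n}\cap\D_\ef^{\geq-n}$ for some $n$.
\end{lemma}
\begin{proof}
The upper bound follows from (P4). A coherent object is a finite extension of shifts of modules $R/\pp$, so it is enough to bound these from below. By noetherian induction we may assume the claim for all primes strictly containing $\pp$. Choose $t\notin\pp$ with $M(\pp)[1/t]\in\D_\ef^{\geq0}$. Then $R/(\pp+tR)\in\D_\ef^{\geq-n}$ for some $n$. Let $\qq\in V(\pp)$. If $t\notin\qq$, then $\depth(R/\pp)_\qq\geq\ef(\qq)-\ef(\pp)$. If $t\in\qq$, then $\depth(R/\pp)_\qq>\depth(R/(\pp+tR))_\qq\geq\ef(\qq)-n$.
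\end{proof}

Condition (A1) provides one annihilator for each $\qq$, and we need a single one for all $\qq$. The following lemma achieves this without induction on the dimension. Its proof is modelled on Faltings' local-global principle for the finiteness of local cohomology \cite{Fal}, carried out inside the heart.

\begin{lemma}\label{key}
Let $\ef$ be admissible and $\pp\in\Spec R$. Assume that all coherent objects supported on proper closed subsets of $V(\pp)$ have coherent truncations. Then $\tau^{<0}M(\pp)$ is coherent.
\end{lemma}
\begin{proof}
Put $M=M(\pp)$. By Lemma~\ref{bounded}, $\tau^{<n}M=0$ for $n\ll0$. So it suffices to fix $n<0$ such that $\tau^{<n}M$ is coherent and to prove that $H=H^n_\ef(M)$ is coherent. Note that $M'=\tau^{\geq n}M$ is coherent, and that $M'$ and $H$ are supported on $V(\pp)$.

Let $\Sigma$ be the set of all $t\notin\pp$ with $H[1/t]=0$. It is non-empty by (A2), and it is closed under multiplication by elements outside $\pp$. Fix $t\in\Sigma$. For $k\geq1$, let $\Ker(t^k)$ and $t^kH$ be the kernel and the image of $t^k\colon H\to H$ in $\Hcal_\ef$. The fibre $E$ of $t^k\colon M'\to M'$ is coherent and supported on $V(\pp)\cap V(t)$, and $H^n_\ef(E)\cong\Ker(t^k)$. By the assumption, $\Ker(t^k)$ is coherent. Hence so is
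\[
K_k=\Ker(t\colon t^kH\to t^kH)\cong\Ker(t^{k+1})/\Ker(t^k).
\]

We claim that $\Supp(t^kH)=\Supp K_k$. Suppose that $(K_k)_\qq=0$. Then $t$ is a monomorphism on $N=(t^kH)_\qq$, so it is injective on each module $h_\rr(N)$. These modules are $t$-power torsion because $N[1/t]=0$. They therefore vanish, and $N=0$ by (P1). The other inclusion is clear.

Thus the sets $\Supp(t^kH)$ are closed. They decrease with $k$, so for $k\gg0$ they equal a closed set $Y_t\subseteq V(\pp)$. Clearly $Y_{ut}\subseteq Y_t$ for $u\notin\pp$. Choose $t\in\Sigma$ with $Y_t$ minimal, and $k\geq1$ with $\Supp(t^kH)=Y_t$. If $Y_t$ is empty, then $H=\Ker(t^k)$ is coherent and we are done.

Suppose instead that $Y_t$ has a minimal element $\qq$. We have $h_\qq(H)\cong H_\qq^{\ef(\qq)+n}(M')$, which gives an exact sequence
\[
H_\qq^{\ef(\qq)-\ef(\pp)+n}(R/\pp)\longrightarrow h_\qq(H)\longrightarrow H_\qq^{\ef(\qq)+n+1}(\tau^{<n}M).
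\]
Since $n<0$, the left term is killed by an element outside $\pp$, by (A1) and Lemma~\ref{delta}. So is the right term, because $\tau^{<n}M$ is coherent and vanishes at $\pp$ by (P3). Hence some $u\notin\pp$ kills $h_\qq(H)$, and with it the submodule $h_\qq(t^kH)$. By (P2), $u$ kills $(t^kH)_\qq$. Then $((ut)^kH)_\qq=0$, so $\qq\in Y_t\setminus Y_{ut}$. This contradicts the choice of $t$.
\end{proof}

\begin{theorem}\label{classification}
Let $X$ be a noetherian scheme. A perversity on $X$ is restrictable if and only if it is admissible. This induces a bijection
\[
\left\{\begin{array}{@{}c@{}}\text{Admissible}\\ \text{perversities on $X$}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{@{}c@{}}\text{Bounded local t-structures}\\ \text{in $\Dcoh(X)$}\end{array}\right\}.
\]
For $X=\Spec R$, the right-hand side consists of all bounded t-structures in $\Dfg(R)$.
\end{theorem}
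\begin{proof}
By Lemmas~\ref{local} and~\ref{bounded} it suffices to prove the first claim, and we may assume $X=\Spec R$. If $\ef$ is restrictable, then $\tau^{<0}M(\pp)$ is coherent and vanishes at $\pp$ by (P3). So $\ef$ is admissible by Lemmas~\ref{spread}(i) and~\ref{kill}.

Let $\ef$ be admissible. As in \cite{AB} and \cite{Tak}, we use noetherian induction on the support. Let $F\neq0$ be coherent with support $Z$, and assume that coherent objects supported on proper closed subsets of $Z$ have coherent truncations. After shifting, it is enough to show that $\tau^{\geq0}F$ is coherent. Fix a minimal prime $\pp$ of $Z$.

Let $\Scal$ be the class of coherent objects $G$ such that $\tau^{<0}G$ is killed by an element outside $\pp$. Equivalently, one element outside $\pp$ kills $\Hom(U,G)$ for all $U\in\D_\ef^{<0}$. The second description shows that $\Scal$ is closed under extensions and under $[-1]$. It contains $M(\pp)$ by Lemma~\ref{key} and (P3). By both parts of Lemma~\ref{spread}, it therefore contains every coherent $G$ such that $G_\pp$ has cohomology of finite length in degrees $\geq\ef(\pp)$ and no other cohomology.

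The cohomology of $F_\pp$ has finite length. By Lemma~\ref{spread}(ii), there is a map $G\to F$, where $G$ is an extension of objects $(R/\pp)[-j]$ with $j<\ef(\pp)$, which identifies $G_\pp$ with the standard truncation of $F_\pp$ in degrees $<\ef(\pp)$. Its cone $F'$ is supported on $Z$ and belongs to $\Scal$. Since $G\in\D_\ef^{<0}$, we have $\tau^{\geq0}F\cong\tau^{\geq0}F'$. It remains to show that $\tau^{<0}F'$ is coherent.

Let $s\notin\pp$ kill $\tau^{<0}F'$, and let $E$ be the fibre of $s\colon F'\to F'$. The canonical map $\tau^{<0}F'\to F'$ lifts to $E$, and hence to $\tau^{<0}E$. This lift is a section of $\tau^{<0}E\to\tau^{<0}F'$. Now $E$ is coherent and supported on $Z\cap V(s)\subsetneq Z$. Thus $\tau^{<0}E$ is coherent, and so is its direct summand $\tau^{<0}F'$.
\end{proof}

\begin{rmk}
The theorem accounts for all t-structures in $\Dfg(R)$. Indeed, the function attached to any of them satisfies the weak Cousin condition \cite[Corollary~4.5]{AJS}. On each connected component of $\Spec R$ it is therefore finite, constantly $+\infty$, or constantly $-\infty$. In the last two cases the t-structure is trivial on that component.
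\end{rmk}

\section{CM-excellent schemes and artinian hearts}\label{s:artinian}

The scheme $X$ is \emph{CM-excellent} \cite[Definition~1.2]{Ces} if:
\begin{enumerate}[(1)]
\item $X$ is universally catenary;
\item the local rings of $X$ have Cohen--Macaulay formal fibres;
\item every integral closed subscheme of $X$ has a non-empty Cohen--Macaulay open subscheme.
\end{enumerate}
For $X=\Spec R$ this agrees with the definition for rings used in \cite{HM}, see \cite[\S2]{Tak}. A perversity $\ef$ satisfies the \emph{weak Cousin condition} if $\ef(y)\leq\ef(x)+1$ whenever $y$ is an immediate specialization of $x$. It is a \emph{codimension function} if equality always holds.

\begin{theorem}[{\cite[Theorem~1.3]{Kaw08}}]\label{Kaw}
A commutative noetherian ring is a homomorphic image of a Cohen--Macaulay ring if and only if its spectrum is CM-excellent and has a codimension function.
\end{theorem}

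Together with Theorem~\ref{classification}, the next proposition removes the dimension hypothesis from \cite[Theorem~1.2]{Tak} and from the equivalence of (a) and (b) in \cite[Theorem~5.4]{HM}.

\begin{prop}\label{cmexc}
Let $X$ be a noetherian scheme. Then:
\begin{enumerate}[(i)]
\item every admissible perversity satisfies the weak Cousin condition;
\item if $X$ is CM-excellent, then the converse of \textup{(i)} holds;
\item a codimension function on $X$ is admissible if and only if $X$ is CM-excellent.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $X=\Spec R$. Part (i) follows from (A1) and the inequality $\delta(A)\leq\dim A$.

By Ratliff's theorem \cite[Theorems~31.6, 31.7]{Mat}, $R$ is universally catenary if and only if all the domains $(R/\pp)_\qq$ have equidimensional completions. So by Lemma~\ref{delta}, conditions (1) and (2) together say that $\delta((R/\pp)_\qq)=\dim(R/\pp)_\qq$ for all $\pp\subseteq\qq$. Condition (3) says that $\depth(R/\pp)_\qq=\dim(R/\pp)_\qq$ on a non-empty open subset of each $V(\pp)$. Now (ii) and (iii) follow, since $\ef(\qq)-\ef(\pp)\leq\dim(R/\pp)_\qq$ under the weak Cousin condition, with equality for a codimension function.
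\end{proof}

The ``only if'' part below adapts an argument from the proof of \cite[Theorem~6.2]{HM}.

\begin{prop}\label{artinian}
Let $\ef$ be an admissible perversity on $X$. Then $\Acal_\ef$ is artinian if and only if $\ef$ is a codimension function.
\end{prop}
\begin{proof}
Suppose that $\ef$ is not a codimension function. By Proposition~\ref{cmexc}(i), some point $x$ has a specialization $y\neq x$ with $\ef(x)=\ef(y)=n$. Let $Z$ be the reduced closure of $x$, and let $\Ical\subseteq\Ocal_Z$ be the ideal of the closure of $y$. The images $A_k$ of $H^0_\ef(\Ical^k[-n])\to H^0_\ef(\Ocal_Z[-n])$ form a descending chain in $\Acal_\ef$. As $\ef$ is constant on $\Spec\Ocal_{Z,y}$, the functor $N\mapsto N[-n]$ embeds $\Ocal_{Z,y}$-modules exactly into the heart over $\Ocal_{X,y}$. Hence $(A_k)_y\cong\mm^k[-n]$ as subobjects of $\Ocal_{Z,y}[-n]$, where $\mm\neq0$ is the maximal ideal of the domain $\Ocal_{Z,y}$. So the chain is strictly descending.

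Conversely, let $\ef$ be a codimension function. A chain stabilizes once it does so on each member of a finite affine cover, so we may assume $X=\Spec R$. We first observe that
\begin{equation}\label{e:vanish}
\Hom(M(\pp),Q)=0\quad\text{for all }Q\in\Acal_\ef\text{ with }Q_\pp=0.
\end{equation}
Indeed, some $s\notin\pp$ kills $Q$, so any map $M(\pp)\to Q$ factors through the object $(R/(\pp+sR))[-\ef(\pp)]$. This object lies in $\D_\ef^{<0}$ because $\ef$ is strictly increasing.

We show that every non-zero $A\in\Acal_\ef$ is artinian by noetherian induction on $\Supp A$. Let $A_1\supseteq A_2\supseteq\cdots$ be subobjects of $A$, and let $\pp$ be minimal in $\Supp A$. By (P2), the $(A_k)_\pp$ form a chain of finite length modules placed in degree $\ef(\pp)$. After dropping finitely many terms, we have $(A_1/A_k)_\pp=0$ for all $k$. By Lemma~\ref{spread}(ii), there is an extension $G$ of copies of $M(\pp)$ and a map $G\to A_1$ which is an isomorphism at $\pp$. Let $B$ be the image of $H^0_\ef(G)\to A_1$. By \eqref{e:vanish}, $B\subseteq A_k$ for all $k$. The support of $A_1/B$ is a closed subset of $\Supp A$ which misses $\pp$. So the chain $A_k/B$ stabilizes by induction.
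\end{proof}

Two codimension functions differ by a locally constant function, so their hearts are equivalent. For $X=\Spec R$, the heart $\Hcal_\ed$ of a codimension function $\ed$ is the \emph{Cohen--Macaulay heart} $\HCM$ of \cite{HNS}. We will need the following description of it, which extends \cite[Lemma~7.4]{HM} to non-coherent objects.

\begin{lemma}\label{cousin}
Let $\ed$ be a codimension function on $X$ and $F\in\D(X)$. Then $F\in\D_\ed^{\leq0}$ if and only if $H^i_x(F)=0$ for all $x$ and all $i>\ed(x)$. Consequently, the functors $h_x$ are exact on $\Hcal_\ed$, and $h_x(H^n_\ed(F))\cong H_x^{\ed(x)+n}(F)$.
\end{lemma}
\begin{proof}
If $F\in\D_\ed^{\leq0}$, then the $\Ocal_{X,x}$-module $H^j(F)_x$ has support of dimension at most $\ed(x)-j$. By Grothendieck's vanishing theorem, $H^i_x(H^j(F))=0$ for $i+j>\ed(x)$. Local cohomology is computed by a finite \v{C}ech complex, so the hypercohomology spectral sequence converges and gives the vanishing.

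Conversely, assume the vanishing for $F$. We have just proved it for $\tau^{\leq0}F$, so it holds for $\tau^{\geq1}F$. Then all local cohomology of $\tau^{\geq1}F$ vanishes, and $\tau^{\geq1}F=0$ by non-degeneracy. The last claim follows because $F\mapsto\RGamma_xF_x[\ed(x)]$ is now t-exact for the standard t-structure on the target.
\end{proof}

\section{Codimension functions and tilting objects}\label{s:tilting}

Let $\ed$ be a codimension function on $\Spec R$ and write $(-)^+=\RHom_\Zbb(-,\Qbb/\Zbb)$. Put
\[
T=\bigoplus_{\qq\in\Spec R}\RGamma_\qq R_\qq[\ed(\qq)],\qquad C=T^+.
\]
By \cite[Theorem~1.1]{HNS}, $T$ is a silting object of $\D(R)$. It is \emph{tilting} if in addition $\Hom(T,T^{(\varkappa)}[i])=0$ for all $i<0$ and all cardinals $\varkappa$. Adjunction gives
\begin{equation}\label{e:C}
\Hom_{\D(R)}(F,C[n])\cong\prod_{\qq}H_\qq^{\ed(\qq)-n}(F)^+.
\end{equation}
By Lemma~\ref{cousin}, this shows that $C$ is a cosilting object inducing the t-structure of $\ed$, and that all powers $C^\varkappa$ lie in $\D_\ed^{\geq0}$. The object $C$ is \emph{cotilting} if all its powers lie in $\Hcal_\ed$. For $j\in\Zbb$ consider the ideal
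\[
\afr_j=\Ann_RH^{-j}(T)=\bigcap_{\qq}\Ann_RH_\qq^{\ed(\qq)-j}(R).
\]

\begin{prop}\label{criterion}
The following are equivalent:
\begin{enumerate}[(a)]
\item $C$ is cotilting;
\item $\ed(\pp)\geq j$ for all $j\in\Zbb$ and all $\pp\in V(\afr_j)$.
\end{enumerate}
If these conditions hold, then $T$ is tilting.
\end{prop}
\begin{proof}
Condition (a) means that $\ed\geq j$ on the support of $H^j(C)^\varkappa$, for all $j$ and $\varkappa$. For any module $N$ we have $\Supp N^\varkappa\subseteq V(\Ann N)$. Equality holds for $\varkappa\geq|N|$, since $R/\Ann N$ then embeds into $N^\varkappa$. The annihilator of $H^j(C)=H^{-j}(T)^+$ is $\afr_j$, so (a) and (b) are equivalent.

Assume (b) and put $Y=T^{(\varkappa)}$. We have $(R/\afr_j)[-j]\in\D_\ed^{\leq0}$, so $T\otimes_R^{\mathbf L}R/\afr_j\in\D^{\leq-j}$ by Lemma~\ref{cousin}. As $N=H^{-j}(Y)$ is an $R/\afr_j$-module, we get
\[
\RHom_R(T,N[j])\cong\RHom_{R/\afr_j}(T\otimes_R^{\mathbf L}R/\afr_j,N[j])\in\D^{\geq0}.
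\]
The complex $Y$ is cohomologically bounded above, because $\height\qq\leq\ed(\qq)-\min\ed$ for all $\qq$. Hence $Y$ is the homotopy limit of its bounded standard truncations, each of which is a finite extension of objects $H^{-j}(Y)[j]$. The class $\D^{\geq0}$ is closed under extensions and homotopy limits, so $\RHom_R(T,Y)\in\D^{\geq0}$.
\end{proof}

\begin{cor}\label{cm-tilting}
If $R$ is a homomorphic image of a Cohen--Macaulay ring, then $C$ is cotilting and $T$ is tilting.
\end{cor}
\begin{proof}
By Theorem~\ref{Kaw}, Proposition~\ref{cmexc} and Theorem~\ref{classification}, $\ed$ is restrictable. Let $\pp$ be a prime. The object $\tau^{<0}(R[-\ed(\pp)])$ is coherent and vanishes at $\pp$ by (P3), so some $s\notin\pp$ kills it. By Lemma~\ref{kill}, $s$ kills $H^i_\qq(R)$ for all $\qq$ and all $i<\ed(\qq)-\ed(\pp)$. Thus $s\in\afr_j\setminus\pp$ whenever $j>\ed(\pp)$, and Proposition~\ref{criterion} applies.
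\end{proof}

\section{Artinian hearts and derived equivalences}\label{s:equiv}

For intermediate restrictable t-structures, derived equivalences were constructed by Pavon and Vit\'oria \cite{PV}; see also \cite{HP}. In infinite dimension the t-structure of a codimension function is not intermediate, and we use the artinian property instead.

\begin{lemma}\label{factor}
Let $\ef$ be an admissible perversity on $X$. Every morphism from a coherent object $F$ to an object $I\in\Hcal_\ef$ factors through an object of $\Acal_\ef$.
\end{lemma}
\begin{proof}
By (P4), $I$ is bounded below. Since $X$ is noetherian, we can represent $I$ by a bounded below complex of injective quasi-coherent sheaves, $F$ by a bounded complex of coherent sheaves, and the morphism by a chain map. Its image is a bounded subcomplex $G\subseteq I$ of coherent sheaves.

We enlarge $G$ by descending induction on $i$. At step $i$, we add to $G^{i-1}$ a coherent subsheaf of $I^{i-1}$ which the differential $\partial$ maps onto $G^i\cap\partial I^{i-1}$. This makes $H^i(G)\to H^i(I)$ injective and does not affect higher degrees. The process ends because $I$ is bounded below. The resulting $G$ is coherent and lies in $\D_\ef^{\leq0}$. So $G\to I$ factors through $\tau^{\geq0}G\in\Acal_\ef$.
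\end{proof}

\begin{prop}\label{bounded-eq}
Let $X$ be CM-excellent with a codimension function $\ed$. Then the inclusion of $\Acal_\ed$ extends to a t-exact triangle equivalence $\Db(\Acal_\ed)\cong\Dcoh(X)$.
\end{prop}
\begin{proof}
By Theorem~\ref{classification} and Propositions~\ref{cmexc} and~\ref{artinian}, $\Acal_\ed$ is artinian and is the heart of a bounded t-structure in $\Dcoh(X)$. By \cite[Proposition~3.1.16]{BBD}, the realization functor is an equivalence provided that the following holds: for all $A,B\in\Acal_\ed$, $n>0$ and $\varphi\colon A[-n]\to B$, there is a monomorphism $B\to B'$ in $\Acal_\ed$ whose composite with $\varphi$ is zero.

For an affine open subset $j\colon U\to X$, let $C_U\in\D(U)$ be the object $C$ of Section~\ref{s:tilting} and put $I_U=\mathbf{R}j_*C_U$. By Theorem~\ref{Kaw} and Corollary~\ref{cm-tilting}, $C_U$ lies in the heart over $U$. For $x\in U$ we have $H^i_x(I_U)=H^i_x(C_U)$. For $x\notin U$ the closure of $x$ is disjoint from $U$, so $H^i_x(I_U)=0$ for all $i$. Hence $I_U\in\Hcal_\ed$ by Lemma~\ref{cousin}. By adjunction, \eqref{e:C} and Lemma~\ref{cousin}, every $N\in\Hcal_\ed$ satisfies
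\begin{equation}\label{e:I}
\Hom(N,I_U)\cong\prod_{x\in U}h_x(N)^+,\qquad\Hom(N,I_U[m])=0\quad\text{for }m\neq0.
\end{equation}

Let $B\to F$ be the cone of $\varphi$. As $B$ is artinian, we can choose a map $F\to B'$ with $B'\in\Acal_\ed$ for which the kernel $N$ of the composite $B\to B'$ is minimal. This composite annihilates $\varphi$, so it remains to show that $N=0$.

If $N\neq0$, then (P1) and \eqref{e:I} give a non-zero map $N\to I_U$ for some $U$. It extends to $B$ since $\Hom(B/N,I_U[1])=0$, and then to $F$ since $\Hom(A,I_U[n])=0$. By Lemma~\ref{factor}, the extension factors through a map $F\to B''$ with $B''\in\Acal_\ed$. The kernel of $B\to F\to B'\oplus B''$ is strictly smaller than $N$, a contradiction.
\end{proof}

\begin{theorem}\label{main-schemes}
Let $X$ be a noetherian scheme. The following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is CM-excellent and has a codimension function;
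\item there is a noetherian abelian category $\Bcal$ and a triangle equivalence $\Dcoh(X)\cong\Db(\Bcal)^\op$ under which the standard t-structure of $\Db(\Bcal)$ corresponds to a local t-structure;
\item $\Dcoh(X)$ has a bounded local t-structure with artinian heart.
\end{enumerate}
In this case, the t-structures in \textup{(c)} are exactly those induced by codimension functions $\ed$, and $\Bcal\cong\Acal_\ed^\op$. If $X$ is quasi-affine, the locality requirements can be omitted.
\end{theorem}
\begin{proof}
$\mathrm{(a)}\Rightarrow\mathrm{(b)}$. Let $\ed$ be any codimension function. It is admissible by Proposition~\ref{cmexc}, and $\Bcal=\Acal_\ed^\op$ is noetherian by Proposition~\ref{artinian}. Proposition~\ref{bounded-eq} gives $\Dcoh(X)\cong\Db(\Acal_\ed)\cong\Db(\Bcal)^\op$.

$\mathrm{(b)}\Rightarrow\mathrm{(c)}$. The t-structure in (b) is bounded, and its heart $\Bcal^\op$ is artinian.

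$\mathrm{(c)}\Rightarrow\mathrm{(a)}$. By Theorem~\ref{classification}, the t-structure is induced by an admissible perversity. This is a codimension function by Proposition~\ref{artinian}, so $X$ is CM-excellent by Proposition~\ref{cmexc}(iii).

These arguments also identify the t-structures and $\Bcal$. The last claim follows from Lemma~\ref{local}.
\end{proof}

We now return to rings and pass to unbounded derived categories.

\begin{prop}\label{unbounded-eq}
Let $\Spec R$ be CM-excellent with a codimension function $\ed$. Then there is a triangle equivalence $\D(\Hcal_\ed)\cong\D(R)$.
\end{prop}
\begin{proof}
We use Lurie's theorem that a separated $0$-complicial Grothendieck prestable $\infty$-category is the connective part of the derived category of its heart \cite[\S C.5.4]{SAG}. In stable terms it reads as follows. Let $\Tcal$ be a presentable stable $\infty$-category with an accessible non-degenerate t-structure such that $\Tcal^{\geq0}$ is closed under filtered colimits. Suppose that every object of $\Tcal^{\leq0}$ receives a map from an object of the heart which is an epimorphism on $H^0$. Then $\Tcal$ is the derived category of its heart.

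Only the last hypothesis needs checking. Let $F\in\D_\ed^{\leq0}$, and let $H\to F$ be the coproduct of all maps to $F$ from objects in a skeleton of $\Acal_\ed$. Then $H\in\Hcal_\ed$. By Lemma~\ref{cousin} and (P1), it is enough to show that $h_\qq(H)\to H_\qq^{\ed(\qq)}(F)$ is surjective for each $\qq$.

The target is generated over $R_\qq$ by the classes of maps $\xi\colon R[-\ed(\qq)]\to\RGamma_{V(\qq)}F$. Such a map factors through $K[-\ed(\qq)]$, where $K\in\D^{\leq0}$ is the Koszul complex on sufficiently high powers of generators of $\qq$. The object $G=K[-\ed(\qq)]$ is coherent, is supported on $V(\qq)$, and lies in $\D_\ed^{\leq0}$. The class of $\xi$ is in the image of $H_\qq^{\ed(\qq)}(G)\to H_\qq^{\ed(\qq)}(F)$. By Proposition~\ref{bounded-eq}, $G$ is represented by a bounded complex over $\Acal_\ed$ in degrees $\leq0$. Its degree zero term gives a map $A\to G$ with $A\in\Acal_\ed$ which is an epimorphism on $H^0_\ed$. By Lemma~\ref{cousin}, $h_\qq(A)\to H_\qq^{\ed(\qq)}(G)$ is surjective. So the class of $\xi$ comes from $h_\qq(H)$.
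\end{proof}

The next lemma is a version of \cite[Theorem~3.13]{HP} for t-structures which need not be intermediate.

\begin{lemma}\label{coherent-heart}
Let $\Ccal$ be a locally coherent Grothendieck category. Any triangle equivalence $\D(\Ccal)\cong\D(R)$ sends the standard t-structure to the t-structure of an admissible perversity.
\end{lemma}
\begin{proof}
An injective cogenerator $W$ of $\Ccal$ is a cosilting object inducing the standard t-structure. Products and coproducts of copies of $W$ agree in $\Ccal$ and in $\D(\Ccal)$, and the summation map $W^{(\varkappa)}\to W$ extends along the monomorphism $W^{(\varkappa)}\to W^\varkappa$. So the image of $W$ in $\D(R)$ is pure-injective \cite[Theorem~1.8]{Kra}. A pure-injective cosilting object of $\D(R)$ induces a compactly generated t-structure \cite[Corollary~2.14]{HN}. Being non-degenerate, this t-structure is given by a perversity $\ef$.

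Every complex over $\Ccal$ is a direct limit of bounded complexes over $\fp(\Ccal)$. A compact object of $\D(\Ccal)$ is therefore a direct summand of such a bounded complex. Hence, for a perfect complex $K$ over $R$, the objects $H^n_\ef(K)$ are finitely presentable in $\Hcal_\ef$ and almost all zero.

Fix a prime $\pp$ and put $M=M(\pp)$. For each $m$, a truncated free resolution gives a map $K\to M$ with $K$ perfect and with cone in $\D^{\leq-m}$. By (P4), it follows that every $H^n_\ef(M)$ is finitely presentable. Since $R$ is perfect, $\ef(\qq)-\depth R_\qq$ is bounded above as $\qq$ varies. For any finitely generated module $L$, the function $\depth R_\qq-\depth L_\qq$ is also bounded above \cite[Theorem~1.1]{AIL}. Taking $L=R/\pp$, we get $M\in\D_\ef^{\geq-c}$ for some $c$.

Thus $\tau^{<0}M$ is a finite extension of shifts of objects $N\in\fp(\Hcal_\ef)$, and these satisfy $N_\pp=0$ by (P3). Now $N_\pp$ is the direct limit in $\Hcal_\ef$ of copies of $N$ along multiplications by elements outside $\pp$. As $N$ is finitely presentable, one of these elements kills $N$. So an element outside $\pp$ kills $\tau^{<0}M$, and $\ef$ is admissible by Lemma~\ref{kill}.
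\end{proof}

Recall that a locally coherent Grothendieck category $\Ccal$ is \emph{locally coperfect} exactly when $\fp(\Ccal)$ is artinian, see \cite[\S3.2]{HM}.

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian ring of arbitrary Krull dimension. The following are equivalent:
\begin{enumerate}[(a)]
\item $R$ is a homomorphic image of a Cohen--Macaulay ring;
\item $\D(R)\cong\D(\Ccal)$ as triangulated categories, for some locally coherent and locally coperfect Grothendieck category $\Ccal$;
\item $\Dfg(R)\cong\Db(\Bcal)^\op$ as triangulated categories, for some noetherian abelian category $\Bcal$;
\item $\Dfg(R)$ has a bounded t-structure whose heart $\Acal$ is artinian.
\end{enumerate}
In this case, $\Ccal\cong\HCM$ and $\Acal\cong\Bcal^\op\cong\fp(\HCM)$.
\end{theorem}
\begin{proof}
$\mathrm{(a)}\Leftrightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}$. Combine Theorem~\ref{main-schemes} for $X=\Spec R$ with Theorem~\ref{Kaw}. This also identifies $\Acal$ and $\Bcal^\op$ with $\Acal_\ed=\fp(\HCM)$.

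$\mathrm{(a)}\Rightarrow\mathrm{(b)}$. A codimension function $\ed$ exists and is restrictable. So $\Hcal_\ed$ is locally coherent, and $\fp(\Hcal_\ed)=\Acal_\ed$ is artinian by Proposition~\ref{artinian}. The equivalence is Proposition~\ref{unbounded-eq}.

$\mathrm{(b)}\Rightarrow\mathrm{(d)}$. By Lemma~\ref{coherent-heart}, $\Ccal\cong\Hcal_\ef$ for an admissible perversity $\ef$. By Theorem~\ref{classification}, $\ef$ induces a bounded t-structure in $\Dfg(R)$, and its heart $\Acal_\ef\cong\fp(\Ccal)$ is artinian. By Proposition~\ref{artinian}, $\ef$ is a codimension function, so $\Ccal\cong\HCM$.
\end{proof}

\begin{rmk}
The unbounded derived categories in (b) cannot be replaced by bounded ones, because an equivalence $\Db(R)\cong\Db(\Ccal)$ forces $\dim(R)<\infty$ by \cite[Theorem~6.2]{HM}.
\end{rmk}

\section{Tilting without CM-excellence}\label{s:example}

Proposition~\ref{criterion} imposes a condition on the local cohomology of $R$ alone, whereas admissibility imposes one on every $R/\pp$. To separate the two, we use a theorem of Heitmann \cite{Hei}: a complete noetherian local ring of depth at least two, in which no non-zero element of the prime subring is a zero divisor, is the completion of a noetherian local unique factorization domain. We work in mixed characteristic, so that the annihilator we need is an integer and automatically belongs to that domain.

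\begin{theorem}\label{counterexample}
There is a three-dimensional noetherian local unique factorization domain $R$ such that:
\begin{enumerate}[(i)]
\item the height function is a codimension function on $\Spec R$;
\item the associated objects $T$ and $C$ are tilting and cotilting, respectively;
\item $R$ is not a homomorphic image of a Cohen--Macaulay ring.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a prime number $\ell$. Let $A=\Zbb_\ell[[x,y]]$ and $I=(\ell,y)A$, and let $S=A\ltimes I$ be the trivial extension. This is a complete local ring of dimension three, with maximal ideal $\nn$ say. It has a unique minimal prime and no $\Zbb$-torsion. As $A$ is regular and $A/I=\mathbb{F}_\ell[[x]]$, we have
\[
H^0_\nn(S)=H^1_\nn(S)=0,\qquad H^2_\nn(S)\cong\mathbb{F}_\ell((x))/\mathbb{F}_\ell[[x]]
\]
as $A$-modules. So $\depth S=2$, and $\ell$ kills $H^2_\nn(S)$. By Heitmann's theorem, $S\cong\widehat R$ for a local unique factorization domain $(R,\mm)$.

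(i) Since $\widehat R$ is equidimensional, the local domain $R$ is catenary \cite[Theorem~31.6]{Mat}. Hence the height is a codimension function.

(ii) For $\qq\neq\mm$, the ring $R_\qq$ is normal of dimension at most two, so it is Cohen--Macaulay. Moreover $H^i_\mm(R)\cong H^i_\nn(S)$. It follows that $\afr_j=R$ for $j\geq2$, and that $\afr_1=\Ann_RH^2_\mm(R)$ contains $\ell\neq0$. Thus every prime containing $\afr_1$ has height at least one. For $j\leq0$, condition (b) of Proposition~\ref{criterion} holds trivially. That proposition now shows that $C$ is cotilting and $T$ is tilting.

(iii) Let $P$ be the prime of $S$ over $I$. The ring $S_P=A_I\ltimes IA_I$ has dimension two and depth one, so it is not Cohen--Macaulay. Put $\pp=P\cap R$. Since $P\neq\nn=\mm S$, we have $\pp\neq\mm$, and so $R_\pp$ is Cohen--Macaulay. The map $R_\pp\to S_P$ is flat and local, so its closed fibre is not Cohen--Macaulay \cite[\S23]{Mat}. Hence $R$ has a formal fibre which is not Cohen--Macaulay, and Theorem~\ref{Kaw} applies.
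\end{proof}

\begin{rmk}
Theorem~\ref{counterexample} answers both the tilting and the cotilting form of \cite[Question~7.8]{HNS} in the negative. By \cite[\S7]{HNS}, no local ring of smaller dimension can do so. Furthermore, \cite[Theorem~1.3]{HNS} shows that $\End_{\D(R)}(T)$ is not flat over this ring $R$. This also answers the question, raised in the introduction of \cite{HNS}, of whether the tilting property implies flatness.
\end{rmk}

\end{document}
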